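\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Feas}{\mathcal{I}}
\newcommand{\VCG}{\operatorname{VCG}}
\newcommand{\OPTD}{\operatorname{OPT}^{\mathrm{D}}}
\newcommand{\OPTB}{\operatorname{OPT}^{\mathrm{B}}}
\newcommand{\Obj}{\operatorname{Obj}}
\newcommand{\VW}{\operatorname{VW}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{One Extra Bidder Suffices:\\ A Bulow-Klemperer Theorem for Large Multi-Item Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulow and Klemperer showed that for a single item, one extra bidder lets a prior-independent auction earn at least the optimal revenue. With $m$ items and $n\ge m$ additive bidders, VCG needs $\Theta(\sqrt{nm})$ extra bidders in the worst case, where the distribution may depend on $n$. We show that the original count returns when the distribution is held fixed and the market is large.

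Our bidders are additive subject to an arbitrary downward-closed constraint. Item values are independent and have Gumbel-type tails, as exponential, normal, lognormal, gamma and Weibull values do. For every number of items we give a prior-independent auction that, for all large $n$, earns more from $n+1$ bidders than any randomized dominant-strategy mechanism earns from $n$. The proof determines the optimal dominant-strategy revenue to within a vanishing fraction of the worth of one bidder. It also identifies an auction that attains this revenue: VCG with an explicit bonus for each pair of items awarded together.

It follows that VCG itself needs only one extra bidder when bidders are unit-demand. For additive bidders and i.i.d.\ items it needs exactly $\lceil\kappa(m-1)\rceil$, where $\kappa\approx0.219$. Against the optimal Bayesian mechanism, $m-1$ extra bidders suffice.
\end{abstract}

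\section{Introduction}

A seller who wants more revenue can design a better auction or attract more bidders. Bulow and Klemperer~\cite{BK} compared the two options for one item with i.i.d.\ regular values. A second-price auction with $n+1$ bidders earns at least as much as Myerson's optimal auction~\cite{Mye} with $n$. The second-price auction is \emph{prior-independent}, so one bidder is worth at least as much as full knowledge of the distribution.

With several items there is more to gain from design. Optimal mechanisms bundle and randomize, and they are known only in special cases. Eden, Feldman, Friedler, Talgam-Cohen and Weinberg~\cite{EFFTW} showed that competition can still replace design. They named the number of extra bidders that VCG needs the \emph{competition complexity}. For $m$ independent regular items they bounded it by $n+2m-2$ for additive bidders, and by $n+3m-3$ under downward-closed constraints. They asked whether this number must depend on $n$, and whether other prior-independent auctions can manage with fewer bidders.

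The worst case for VCG is now known to be $\Theta(\sqrt{nm})$ for $n\ge m$ additive bidders~\cite{BW,DRWX}. The hard instances are tuned to the size of the market: they are equal-revenue distributions truncated at $\Theta(\sqrt{nm})$. They do not tell us what a bidder is worth to a seller who faces one population and a large market. That is the subject of this paper.

\paragraph{Counting bidders in a large market.}
When $n$ is large, VCG loses very little revenue, but an extra bidder also adds very little. Both amounts are of order $1/n$ times the typical gap between the top two bids. To count bidders exactly, one must know the optimal revenue to a precision finer than this. In effect one must solve for the optimal auction.

\subsection{Our Results and Techniques}

We use the valuations of~\cite{EFFTW}: additive subject to a downward-closed constraint $\Feas$, with independent items that need not be identically distributed. We replace regularity by a condition on the upper tails (Definition~\ref{def:tail}). Two items are \emph{compatible} if together they form a set in $\Feas$. Our main benchmark is the best randomized, dominant-strategy incentive compatible (DSIC) mechanism, which Derakhshan et al.~\cite{DRWX} single out for further study.

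\medskip
\noindent\textbf{Theorem.} Fix $m$, $\Feas$ and item distributions with Gumbel-type tails. The following hold for all large $n$.
\begin{itemize}
\item A prior-independent DSIC auction with \emph{one} extra bidder earns more than every DSIC mechanism (Theorem~\ref{thm:one}).
\item VCG with a bonus for each compatible pair awarded to the same bidder is optimal among DSIC mechanisms, up to a vanishing fraction of the worth of one bidder (Theorem~\ref{thm:main}). For i.i.d.\ items the bonus is $\delta=(\sqrt5-1)/2$ times the inverse hazard rate at the top $1/n$ quantile.
\item Let $\kappa=\frac12\delta^3e^{\delta}\approx0.219$. If each item is compatible with at most $d$ others, then VCG with $1+\lfloor\kappa d\rfloor$ extra bidders beats every DSIC mechanism. For i.i.d.\ items and average degree $d>0$, it needs exactly this many (Theorem~\ref{thm:vcg}).
\item VCG with $m-1$ extra bidders beats every Bayesian incentive compatible (BIC) mechanism (Theorem~\ref{thm:bic}).
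\end{itemize}

So against DSIC mechanisms, VCG needs a single extra bidder in matching markets with any number of items, and for additive bidders with up to five items. With two items a single extra bidder suffices even against BIC mechanisms.

\paragraph{Scope.}
The size that the market must reach depends on $m$ and on the distributions, and we do not bound it. Our exact counts are for the DSIC benchmark. For the BIC benchmark we remove the dependence on $n$, but we do not determine the count.

\paragraph{Step One: Solving a two-item problem.}
In a large market, a bidder who is near the top on one item is rarely near the top on another. The whole gain over VCG comes from the rare exceptions. Such a bidder poses a screening problem with one buyer and two items. We solve it with an explicit dual certificate. A discount on the bundle is optimal for compatible items, and VCG prices are optimal for incompatible ones.

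\paragraph{Step Two: From one bidder to many.}
We place the certificate in each bidder's type space, centered at the highest competing bids. This defines virtual values whose welfare bounds the revenue of every DSIC mechanism. A loss of a constant factor would be fatal here. In particular, the dual flow that leaves the two-item region cannot be discarded. We pass it to the types who contend for one item only, where it lowers the virtual values of ordinary winners by exactly the amount needed.

\paragraph{Step Three: Removing the prior.}
The optimal bonuses depend on one number per item, which can be estimated from the bids. Setting bidders aside as samples would cost far more than the one bidder we have to spare. We round the estimate so that a single bidder can rarely affect it. Bidders who can affect it face a cautious menu, which loses revenue only when some bidder is near the top on two items.

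\subsection{Related Work}

\paragraph{Competition complexity.}
Roughgarden, Talgam-Cohen and Yan~\cite{RTY} showed that $m$ extra unit-demand bidders let VCG beat every deterministic DSIC mechanism. After~\cite{EFFTW}, tight worst-case bounds for additive bidders were obtained in~\cite{FFR,BW,DRWX}. Beyhaghi et al.~\cite{BCFLW} proved a bound of $\Theta(n/\alpha)$, uniform in $m$, for $\alpha$-strongly regular items. Huang~\cite{Huang} proved that for $n=1$, a second-price auction for the grand bundle needs just one extra bidder, for any number of regular items. Our one-bidder theorem covers the opposite end of the range of $n$.

\paragraph{Optimal multi-item auctions.}
Jehiel, Meyer-ter-Vehn and Moldovanu~\cite{JMM} studied auctions that favor some partitions of the items, and showed that they improve on VCG. Our pair-bonus auction belongs to their class. Okada and Mikami~\cite{OM} proved that such an auction is exactly optimal for two bidders and two uniform items, when the items must be sold or the values are shifted far enough.

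The closest work is that of Yin~\cite{Yin}, on additive bidders with values uniform on $[0,1]$. It constructs the optimal BIC auction, and computes the leading gain over separate sales as $n\to\infty$ under both incentive constraints. It also observes that this gain comes from bidders who are close to winning two goods, to whom a DSIC seller can offer a discount. The same reduction to pairs drives our analysis, and we do not claim it as new. Uniform values do not have Gumbel-type tails. Our contributions are an explicit solution for a nonparametric class of distributions, with heterogeneous items and constraints, and a prior-independent auction that attains it.

\paragraph{Related techniques.}
Our upper bounds are continuous versions of the dual flows of Cai, Devanur and Weinberg~\cite{CDW}, written in quantile space as in~\cite{EFFTW}. Flows that depend on the competing bids also appear in~\cite{CDW}. Daskalakis, Deckelbaum and Tzamos~\cite{DDT} used duality to solve the problem of one buyer with two exponential values. Randomized rounding of estimates is due to Goldberg and Hartline~\cite{GH}, and cross-checking such estimates among bidders to Ha and Hartline~\cite{HH}.

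\subsection{Organization}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:pair} solves the two-item problem, and Section~\ref{sec:main} uses it to find the optimal revenue. Section~\ref{sec:bk} proves the Bulow-Klemperer theorems. Section~\ref{sec:open} discusses open questions.

\section{Preliminaries}\label{sec:prelim}

There are $m\ge2$ items and $n$ bidders. The values $v_{ij}\ge0$ are independent, with $v_{ij}\sim F_j$. The family $\Feas\subseteq2^{[m]}$ is downward-closed and contains all singletons. Bidder $i$ values a set $S$ at $\max\{\sum_{j\in T}v_{ij}:T\subseteq S,\ T\in\Feas\}$.

We fix $m$, $\Feas$ and the $F_j$, and let $n\to\infty$. Asymptotic notation may depend on these data, but is uniform over mechanisms and profiles. We write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$.

\paragraph{Mechanisms.}
A DSIC mechanism may randomize. For every report of the others, truthful reporting must maximize a bidder's expected utility and make it nonnegative. A BIC mechanism need only satisfy this in expectation over the others' values. Let $\OPTD_n$ and $\OPTB_n$ be the suprema of expected revenue in the two classes, and let $\VCG_n$ be the expected revenue of VCG.

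As in~\cite{EFFTW}, we may assume that only sets in $\Feas$ are awarded. Trimming an award to its best feasible subset under the report preserves truthful utilities and does not help deviations. Let $u(v)$ be a bidder's utility and $x(v)$ her vector of winning probabilities. These are taken for fixed opponents under DSIC, and averaged over opponents under BIC. Her payment is $v\cdot x(v)-u(v)$, and truthfulness gives $u(v')\ge u(v)+(v'-v)\cdot x(v)$. So $u$ is nonnegative, nondecreasing and Lipschitz, and $\partial u/\partial v_j=x_j$ almost everywhere on coordinate lines.

\paragraph{Tails.}
Write $v_{ij}=g_j(z_{ij})$, where $g_j(z)=F_j^{-1}(1-e^{-z})$ and the $z_{ij}$ are independent standard exponentials. Then $g_j'$ is the inverse hazard rate, and $\varphi_j=g_j-g_j'$ is Myerson's virtual value.

\begin{definition}\label{def:tail}
$F_j$ has a \emph{Gumbel-type tail} if, for large $z$, the function $g_j$ is twice continuously differentiable with $g_j'>0$, and for some $\gamma>0$,
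\[
g_j''(z)/g_j'(z)=O(z^{-\gamma}),\qquad g_j(z)/g_j'(z)=O(z^{1/\gamma}).
\]
\end{definition}

The first condition is the von Mises condition for the Gumbel limit law~\cite{dHF}, with a rate. The definition covers the exponential, gamma, Weibull and lognormal distributions, and the normal and logistic distributions conditioned to be nonnegative. We assume it for every item, and we assume nothing else about the $F_j$. The \emph{scale} of item $j$ and the total scale are
\[
a_j=g_j'(\ln n),\qquad A=\textstyle\sum_ja_j .
\]

\paragraph{Pair-bonus auctions.}
Figure~\ref{fig:pb} defines the auction for given bonuses. With zero bonuses it is VCG. A bidder's utility is $\Obj-\Obj_{-i}\ge0$, and a misreport can only lead to an allocation with a lower true objective. So the auction is DSIC. Payments are nonnegative when $n>m$, because $S_i$ can be handed to a bidder who holds nothing.

\begin{figure}[ht]
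\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Parameters:} a bonus $\theta_{jk}\ge0$ for each compatible pair $\{j,k\}$.
\begin{enumerate}
\item Choose disjoint sets $S_1,\dots,S_n\in\Feas$ to maximize $\sum_i\big(\sum_{j\in S_i}v_{ij}+\sum_{\{j,k\}\subseteq S_i}\theta_{jk}\big)$, breaking ties by a fixed order. Call the maximum $\Obj$.
\item Let $\Obj_{-i}$ be the maximum without bidder $i$. Charge her $\sum_{j\in S_i}v_{ij}-(\Obj-\Obj_{-i})$.
\end{enumerate}
\end{minipage}}
\caption{The pair-bonus auction.}\label{fig:pb}
\end{figure}

\paragraph{The optimal bonus.}
The function $\psi(x)=x(1-x)e^x$ vanishes at $0$ and $1$. It increases on $[0,\delta]$ and decreases on $[\delta,1]$, where $\delta^2+\delta=1$. Its maximum is $2\kappa$. Hence for $a\ge b>0$ there are unique $0<p\le\delta\le r<1$ with
\begin{equation}\label{eq:balance}
\psi(p)=\psi(r),\qquad ap=br .
\end{equation}
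Let $\avg f(x)$ be the mean of $f$ between $p$ and $r$, or $f(p)$ if $p=r$. Define
\[
\theta(a,b)=ap=br,\qquad \Gamma(a,b)=\theta(a,b)\cdot\avg\,(1-x)e^x,
\]
extend both symmetrically, and put $\theta(a,0)=0$. Then $\theta(a,a)=\delta a$, $\Gamma(a,a)=2\kappa a$ and $\theta(a,b)\le\min\{a,b\}$. The numbers $p$ and $r$ extend to continuous functions of $b/a\in[0,1]$. So changing $a$ and $b$ by factors $1+o(1)$ changes $\theta$ by a factor $1+o(1)$, and changes $\Gamma$ by $o(a+b)$.

\section{Warm-up: A Single Bidder and Two Items}\label{sec:pair}

Consider a bidder whose values for two items exceed the best competing bids by $as$ and $bt$. In a large market, $(s,t)$ has density nearly proportional to $e^{-s-t}$. We write $\mean f=\iint f(s,t)e^{-s-t}\,ds\,dt$,and $\mean f_Q$ for the integral over a set $Q$. The pair-bonus auction gives this bidder utility
\[
U(s,t)=\begin{cases}\max\{0,\ as,\ bt,\ as+bt+\theta\}&\text{if the items are compatible,}\\ \max\{0,\ as,\ bt\}&\text{if they are not.}\end{cases}
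\]
In the second case we put $\theta=0$. Define
\[
\Delta=U-as^+-bt^+,\qquad \Lambda=2\mean{\Delta}-\theta\mean{\one[\Delta>0]} .
\]

For compatible items, $\Delta=(\theta-as^--bt^-)^+$. For any $\theta>0$, with $p=\theta/a$ and $r=\theta/b$,
\begin{equation}\label{eq:mass}
\mean{\one[\Delta>0]}=e^r+\int_0^pe^{y+r-ry/p}\,dy=\avg\,(1+x)e^x .
\end{equation}
Integrating over $\theta$ gives $\mean\Delta=\theta\avg e^x$. So $\Lambda=0$ when $\theta=0$, and $\Lambda=\Gamma(a,b)$ when $\theta=\theta(a,b)$. For incompatible items, $\Delta=-\min\{as^+,bt^+\}$. So $\mean\Delta=-ab/(a+b)$ and $\Lambda=-2ab/(a+b)$.

The next lemma is our dual certificate. Part (i) bounds the bidder's utility from below in every mechanism. Part (ii) says that the resulting revenue bound is $\Lambda$.

\begin{lemma}[Two-item lemma]\label{lem:pair}
Let the items be incompatible, or compatible with $\theta=\theta(a,b)$. There are functions $h_1,h_2$ on $\mathbb R^2$, bounded by an absolute constant, and functions $\mu,\nu:\mathbb R\to[0,1]$ that vanish on $(-\infty,0]$, with the following properties.
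\begin{enumerate}
\item[(i)] Let $Q=[s_0,\infty)\times[t_0,\infty)$ with $s_0,t_0\le-2$. Let $u\ge0$ be locally Lipschitz on $Q$, with $u$ and $\nabla u$ of size $O(e^{(s+t)/2})$. Then
\[
\mean u_Q\ \ge\ \mean{h_1u_s+h_2u_t}_Q+\int_0^\infty\!\mu(s)u(s,t_0)e^{-s}ds+\int_0^\infty\!\nu(t)u(s_0,t)e^{-t}dt .
\]
\item[(ii)] Put $P=1+s-h_1$, $R=1+t-h_2$ and
\[
\Psi=\max_x\{aPx_1+bRx_2\}-as^+-bt^+,
\]
where $x\in\{0,1\}^2$ ranges over feasible awards. Then $\Psi$ vanishes outside $[-2,\infty)^2$, and
\[
\mean\Psi-a\int_0^\infty\! s\mu(s)e^{-s}ds-b\int_0^\infty\! t\nu(t)e^{-t}dt=\Lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=h_1+h_2-\partial_sh_1-\partial_th_2$. We construct $h_1,h_2$ with three properties, ignoring null sets.
\begin{enumerate}
\item[(F1)] $h_1$ is Lipschitz on horizontal lines, and $h_2$ on vertical lines. For $t\le-2$ we have $h_2=\mu(s)e^t$, and $h_1=1$ if $s>0$. For $s\le-2$ we have $h_1=\nu(t)e^s$, and $h_2=1$ if $t>0$.
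\item[(F2)] $\rho\le1$, with equality where $U>0$.
\item[(F3)] The award that attains $U$ also maximizes $aPx_1+bRx_2$.
\end{enumerate}

\emph{These properties imply the lemma.} Integrate by parts along lines. By (F1), the right side of (i) equals $\mean{\rho u}_Q$. So (F2) gives (i), with equality for $u=U$.

By (F3), $\Psi=PU_s+RU_t-as^+-bt^+$. By (F1), this vanishes outside $Q=[-2,\infty)^2$. We have $U(s,-2)=as$ for $s>0$ and $U(-2,t)=bt$ for $t>0$. So equality in (i) turns the left side of (ii) into
\[
\mean{(1+s)U_s+(1+t)U_t-U-as^+-bt^+}_Q .
\]
Substitute $U=as^++bt^++\Delta$. The terms without $\Delta$ are $a(1-s)\one[s>0]+b(1-t)\one[t>0]$, which integrate to zero. The remaining terms give $\Lambda$, because $\mean{\Delta_s}=\mean{\Delta_t}=\mean\Delta$ and $s\Delta_s+t\Delta_t-\Delta=-\theta\one[\Delta>0]$.

\medskip
\emph{The region $U=0$.} Here we take $h_1=(1+s)^+$ and $h_2=(1+t)^+$ in both cases. Since $s,t\le0$, we get $\rho\le0$ and $P,R\le0$, as required.

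\medskip
\emph{Incompatible items.} Where $U>0$, take
\[
h_1=\min\{1,e^{s-bt/a}\},\qquad h_2=\min\{1,e^{t-as/b}\}.
\]
Then $\rho=1$, and (F1) holds with $\mu(s)=e^{-as/b}$ and $\nu(t)=e^{-bt/a}$ for $s,t>0$. Suppose $as\ge bt$ and $s>0$. Then $aP=as$, while $bR=b(1+t-e^{t-as/b})\le as$ because $e^y\ge1+y$. The other case is symmetric, so (F3) holds.

\medskip
\emph{Compatible items.} Assume $a\ge b$, and take $p,r$ from~\eqref{eq:balance}. Put $\mu_0=(1-r)e^r$ and $\nu_0=(1-p)e^p$. Both lie in $[0,1]$. Let $\mu=\mu_0$ and $\nu=\nu_0$ on $(0,\infty)$. Inside the negative quadrant, $U$ is positive on the triangle
\[
\mathcal T=\{-p<s<0,\ \tau(s)<t<0\},\qquad \tau(s)=-r(1+s/p).
\]
For $s\le0$ define
\[
\zeta(s)=\big(s-(s+\tau(s))e^{-\tau(s)}\big)\one[s>-p],\qquad
\eta(s)=e^s\Big(\nu_0-\int_{-\infty}^s\zeta(y)e^{-y}dy\Big).
\]
For $-p<s\le0$ we have $\zeta(s)\ge-\tau(s)\ge0$. Where $U>0$, take
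\[
\begin{array}{l|ll}
\text{region}&h_1&h_2\\ \hline
s>0,\ t>0&1-\mu_0&\mu_0\\
s>0,\ t<0&1&\mu_0e^t\\
s<0,\ t>0&\eta(s)&1-\zeta(s)\\
\mathcal T&1+s&1-s+(s+\tau(s))e^{t-\tau(s)}
\end{array}
\]
Each row has $\rho=1$. For the third row this uses $\eta-\eta'=\zeta$. This proves (F2).

The only requirement of (F1) that cannot be read off the formulas is $\eta(0)=1-\mu_0$. Let $P(s)=1+s-\eta(s)$. Then
\begin{equation}\label{eq:P}
P(-p)=0,\qquad (Pe^{-s})'=(\zeta(s)-s)e^{-s}\ge0\quad\text{for }s<0 .
\end{equation}
Integrate from $-p$ to $0$ and substitute $x=-s-\tau(s)$. This gives $P(0)=p\cdot\avg xe^x$. If $p<r$, this is $p(\nu_0-\mu_0)/(r-p)$, which equals $\mu_0$ because $p\nu_0=r\mu_0$ by~\eqref{eq:balance}. If $p=r=\delta$, it is $\delta^2e^\delta=(1-\delta)e^\delta=\mu_0$. This proves (F1).

For (F3) we check signs, row by row.
\begin{itemize}
\item In the first row both items are awarded, and $P,R\ge0$.
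\item In the second, item 1 is awarded and $P=s>0$. Item 2 is awarded when $t>-r$, and $R=1+t-\mu_0e^t$ is increasing with a zero at $-r$.
\item In the third, item 2 is awarded and $R=t+\zeta(s)>0$. Item 1 is awarded when $s>-p$, which matches the sign of $P$ by~\eqref{eq:P}.
\item On $\mathcal T$ both items are awarded. Here $P=0$ and $R=s+t-(s+\tau)e^{t-\tau}\ge t-\tau>0$.\qedhere
\end{itemize}
\end{proof}

\section{Main Result: Optimal Revenue in Large Markets}\label{sec:main}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] The optimal DSIC revenue is
\[
\OPTD_n=\VCG_n+\frac1n\sum_{\{j,k\}\text{ compatible}}\Gamma(a_j,a_k)+o(A/n).
\]
The pair-bonus auction with $\theta_{jk}=\theta(a_j,a_k)$ earns $\OPTD_n-o(A/n)$.
\item[(b)] For each fixed $c$, adding $c$ bidders raises both $\VCG_n$ and $\OPTD_n$ by $(c+o(1))A/n$.
\end{enumerate}
\end{theorem}

Let $V$ be the sum over items of the second-highest value, and let $V_n=\E V$. Let $\Lambda_{jk}$ be the number $\Lambda$ of Section~\ref{sec:pair} for the scales $a_j,a_k$ and the bonus $\theta_{jk}$. The theorem rests on three lemmas.

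\begin{lemma}\label{lem:marginal}
$V_{n+1}-V_n=(1+o(1))A/n$.
\end{lemma}

\begin{lemma}\label{lem:upper}
With $\theta_{jk}=\theta(a_j,a_k)$ on compatible pairs, $\OPTD_n\le V_n+\frac1n\sum_{j<k}\Lambda_{jk}+o(A/n)$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $0\le\theta_{jk}\le\min\{a_j,a_k\}$. The pair-bonus auction collects expected payments $V_n+\frac1n\sum_{j<k}\Lambda_{jk}+o(A/n)$. The same is true if it is run on the true values with random, profile-dependent bonuses $\tilde\theta_{jk}$, provided that $\tilde\theta_{jk}=(1+o(1))\theta_{jk}$ uniformly outside an event of probability $n^{-\omega(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from the lemmas]
Lemma~\ref{lem:lower} with zero bonuses gives
\begin{equation}\label{eq:vcg}
\VCG_n=V_n-\frac1n\sum_{\{j,k\}\text{ incompatible}}\frac{2a_ja_k}{a_j+a_k}+o(A/n).
\end{equation}
With the bonuses $\theta(a_j,a_k)$, it matches the bound of Lemma~\ref{lem:upper}. Subtracting~\eqref{eq:vcg} gives (a). Replacing $n$ by $n+c$ changes each $a_j$ by a factor $1+o(1)$, so it changes the pair terms by $o(A/n)$. Part (b) now follows from Lemma~\ref{lem:marginal}.
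\end{proof}

\subsection{Typical Profiles}

Put $L=(\ln\ln n)^2$ and $\ell=\ln n-2\ln\ln n$. The \emph{window} is the interval $[\ln n-2L,\ \ln n+2L]$. Let $Z_j\ge Z_j'$ be the two largest entries $z_{ij}$ for item $j$, and let $Z=\max_jZ_j$.

The derivative of $\ln g_j'$ is $O(z^{-\gamma})$, and $g_j(\ln n)\le a_j(\ln n)^{O(1)}$. This gives the following for large $n$.
\begin{enumerate}
\item[(T1)] On the window, $g_j'$ and $\varphi_j'$ are uniformly $(1+o(1))a_j$. Also $\ln a_j=o(\ln n)$.
\item[(T2)] On $[\ell,\infty)$, the function $\varphi_j$ is increasing and $\varphi_j(z)\ge g_j(z-2)\ge0$.
\item[(T3)] For $z\ge\ln n$ we have $g_j'(z)\le a_je^{(z-\ln n)/4}$. So for some constant $C$, the variable
\[
\Xi=A(\ln n)^Ce^{(Z-\ln n)^+/4}
\]
bounds every $v_{ij}$, every $Az_{ij}$, and every $g_j'(z_{ij})$ with $z_{ij}\ge\ell$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:marginal}]
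Let $q=e^{-z}$. A new bidder raises $\Pr[Z_j'>z]$ by $nq^2(1-q)^{n-1}$, which is $q$ times the density of $Z_j$. Integrate this against $dg_j(z)$. The range $z<\ell$ contributes $n^{-\omega(1)}$. The rest is $\E[e^{-Z_j}g_j'(Z_j);\,Z_j\ge\ell]$. This is $(1+o(1))a_j/n$, by (T1), (T3) and $\E e^{-Z_j}=1/(n+1)$.
\end{proof}

Bidder $i$ is \emph{high} on item $j$ if $z_{ij}>\ell$, which has probability $\ln^2n/n$. A \emph{collision} is a pair $(i,\{j,k\})$ such that $i$ is high on both $j$ and $k$. Let $N$ be the number of collisions. A profile is \emph{rich} if every item has at least $m+2$ entries above $\ell+3m$. We divide profiles into three classes:
\begin{itemize}
\item \emph{plain}: rich, with $N=0$;
\item \emph{single-collision}: rich, with $N=1$ and $Z\le\ln n+L$;
\item \emph{exceptional}: all others.
\end{itemize}
On a single-collision profile, every high entry lies in the window.

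\begin{lemma}\label{lem:typical}
\leavevmode
\begin{enumerate}
\item[(a)] $\E N=O(\ln^4n/n)$, and $\E[(1+N)\Xi;\text{ exceptional}]=o(A/n)$.
\item[(b)] Suppose that $X_{ijk}=O(\Xi)$, and that on rich profiles $X_{ijk}=0$ unless $(i,\{j,k\})$ is a collision. Then restricting $\sum_{i,\,j<k}X_{ijk}$ to single-collision profiles changes its expectation by $o(A/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $\E N$ is a direct count. Since $\Pr[Z>\ln n+x]\le me^{-x}$, we have $\|\Xi\|_3=An^{o(1)}$. There are three ways to be exceptional.

First, the number of entries above $\ell+3m$ for an item is binomial with mean $e^{-3m}\ln^2n$. So non-rich profiles have probability $n^{-\omega(1)}$, and even $n\Xi$ has expectation $o(A/n)$ on them.

Second, two collisions require two bidders who are high twice, or one who is high three times. So $\E[N(N-1)]\le n^{-2+o(1)}$. H\"older's inequality gives $\E[N\Xi;\,N\ge2]\le An^{-4/3+o(1)}$.

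Third, let $N=1$ and $Z>\ln n+L$. Take a union bound over the collision and the largest entry. A single entry has $\E[e^{(z-\ln n)/4};\,z>\ln n+L]=O(e^{-3L/4}/n)$. Whether or not this entry belongs to the collision, the total is at most $A(\ln n)^{O(1)}e^{-3L/4}/n=o(A/n)$.

This proves (a). The sum in (b) is $O(N\Xi)$ on rich profiles and $O(n\Xi)$ on the others, so (b) follows.
\end{proof}

For a given bidder $i$, let $M_j\ge Y_j$ be the two largest entries of her opponents for item $j$, and let $s_j=z_{ij}-M_j$. The variables $e^{-M_j}$ and $e^{-Y_j}$ are the two smallest of $n-1$ uniform variables. So
\begin{equation}\label{eq:moments}
\E e^{-M_j}=\frac1n,\qquad \E e^{-Y_j}=\frac2n,\qquad \E e^{-2M_j}=\frac2{n(n+1)} .
\end{equation}
If $f$ vanishes outside $[-2,\infty)^2$ and $y_j,y_k\ge2$, then
\begin{equation}\label{eq:shift}
\E f(z_{ij}-y_j,\ z_{ik}-y_k)=e^{-y_j-y_k}\mean f .
\end{equation}
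We apply this with $y_j\in\{M_j,Y_j\}$. The case $y_j<2$ occurs only on non-rich profiles and is negligible.

Bidder $i$ \emph{contends} for item $j$ if $z_{ij}>Y_j-2$. On a rich profile this implies that she is high on $j$. Let $D_{ijk}=1+(Z_j-Y_j)+(Z_k-Y_k)$ if she contends for both $j$ and $k$, and let $D_{ijk}=0$ otherwise. Given $Y_j$, she contends for $j$ with probability at most $e^{2-Y_j}$. By memorylessness, $Z_j-Y_j$ then has bounded conditional mean. Since the items are independent,
\begin{equation}\label{eq:D}
\E D_{ijk}=O(n^{-2}).
\end{equation}
So errors of size $o(A)D_{ijk}$, summed over all bidders and pairs, have expectation $o(A/n)$.

\subsection{Proof of the Upper Bound (Lemma~\ref{lem:upper})}

\paragraph{Virtual values.}
Fix a DSIC mechanism, a bidder $i$ and her opponents' types. Suppose that $Y_j\ge\ell+2$ for all $j$, as is the case on rich profiles. View her utility $u$ as a function of her entries, so that $\partial_ju=g_j'(z_{ij})x_j$ for $z_{ij}>\ell$. Let $J$ be the set of items she contends for. Expectations in this paragraph are over her type.

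For each pair, apply Lemma~\ref{lem:pair} with $(a,b)=(a_j,a_k)$ and $(s,t)=(s_j,s_k)$. Write $\mu_{jk}$, $\mu_{kj}$ and $\Psi_{jk}$ for its $\mu$, $\nu$ and $\Psi$. Once the other entries are fixed at non-contending values, the event $J=\{j,k\}$ is a quadrant as in part (i), with density $e^{-M_j-M_k}e^{-s-t}$. Since $u$ is nondecreasing, its value on the boundary $z_{ik}=Y_k-2$ is at least its value at every lower $z_{ik}$. Hence
\begin{align*}
\E[u;J=\{j,k\}]\ \ge\ &\E[h_1\partial_ju+h_2\partial_ku;\ J=\{j,k\}]\\
&+e^{-M_k}\E[\mu_{jk}(s_j)u;\ J=\{j\}]+e^{-M_j}\E[\mu_{kj}(s_k)u;\ J=\{k\}].
\end{align*}
On the event $J=\{j\}$, integrate by parts in $z_{ij}$ and use $u\ge0$. This gives
\[
\E[u;J=\{j\}]\ge\E[\partial_ju;J=\{j\}],\qquad
\E[\mu_{jk}(s_j)u;J=\{j\}]\ge\E[\bar\mu_{jk}(s_j)\partial_ju;J=\{j\}],
\]
where $\bar\mu_{jk}(s)=\one[s>0]\,e^s\int_s^\infty\mu_{jk}(y)e^{-y}dy\in[0,1]$. Adding these bounds yields $\E u\ge\E\sum_jH_{ij}\,\partial_ju$, with the following weights.
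\begin{itemize}
\item If $J=\{j\}$, then $H_{ij}=1+\sum_{k\ne j}e^{-M_k}\bar\mu_{jk}(s_j)$.
\item If $J=\{j,k\}$, then $(H_{ij},H_{ik})=(h_1,h_2)(s_j,s_k)$.
\item All other weights are zero. All weights are zero if some $Y_j<\ell+2$.
\end{itemize}
Define $\Phi_{ij}=v_{ij}-H_{ij}g_j'(z_{ij})$. Let $\VW$ be the maximum of $\sum_{i,j}\Phi_{ij}x_{ij}$ over feasible allocations. Payment is value minus utility, so $\OPTD_n\le\E\VW$.

On rich profiles, put $T=\sum_j\varphi_j(Z_j)$. Given the lower order statistics, $Z_j-Z_j'$ is a standard exponential. Also $\int_0^\infty\varphi_j(y+s)e^{-s}ds=g_j(y)$. Hence $\E[T;\text{ rich}]=\E[V;\text{ rich}]$. By Lemma~\ref{lem:typical}(a),
\begin{equation}\label{eq:split}
\E\VW\le V_n+\E[\VW-T;\text{ plain}]+\E[\VW-T;\text{ single-collision}]+o(A/n).
\end{equation}

We use two facts about rich profiles. A bidder who contends for $j$ alone has $\Phi_{ij}\le\varphi_j(z_{ij})$. A bidder who does not contend for $j$ has $z_{ij}\le Z_j'-2$, so $\Phi_{ij}\le\varphi_j(Z_j')$ by (T2). In particular, $\VW\le T$ unless some bidder contends for two items.

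\paragraph{Plain profiles.}
Consider the event that the profile is plain, $Z\le\ln n+L$, and $Z_j-Z_j'\ge n^{-1/2}$ for all $j$. It has probability $1-o(1)$. On this event the top bidder for $j$ has $H_{ij}-1=O(\ln^2n/n)$. By (T1), her virtual value is still at least $\varphi_j(Z_j')$, so it is the largest. She also has $M_k=Z_k$ for $k\neq j$. Therefore
\[
\VW-T\le-(1-o(1))\sum_j\sum_{k\ne j}a_j\,e^{-Z_k}\,\bar\mu_{jk}(Z_j-Z_j').
\]
The double sum has second moment $O(A^2/n^2)$. By Cauchy--Schwarz, restricting it to our event changes its expectation by $o(A/n)$. Since $\VW\le T$ on all plain profiles,
\begin{equation}\label{eq:credit}
\E[\VW-T;\text{ plain}]\le-\frac1n\sum_j\sum_{k\ne j}a_j\int_0^\infty s\,\mu_{jk}(s)e^{-s}ds+o(A/n).
\end{equation}

\paragraph{Single-collision profiles.}
Suppose that bidder $i$ contends for $j$ and $k$. For every item $j'$, all virtual values other than $\Phi_{ij}$ and $\Phi_{ik}$ are at most $\varphi_{j'}(M_{j'})$, which is nonnegative. So
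\begin{equation}\label{eq:collision}
\VW-T\le\max_x\sum_{j'\in\{j,k\}}\big(\Phi_{ij'}-\varphi_{j'}(M_{j'})\big)x_{j'}-\sum_{j'\in\{j,k\}}\big(\varphi_{j'}(z_{ij'})-\varphi_{j'}(M_{j'})\big)^+,
\end{equation}
where $x$ ranges over feasible awards to $i$. By (T1),
\[
\Phi_{ij}-\varphi_j(M_j)=a_j(1+s_j-H_{ij})+o(A)D_{ijk},\qquad
\varphi_j(z_{ij})-\varphi_j(M_j)=a_js_j+o(A)D_{ijk},
\]
and likewise for $k$. So the right side of~\eqref{eq:collision} is $\Psi_{jk}(s_j,s_k)+o(A)D_{ijk}$. Note that $\Psi_{jk}(s_j,s_k)=0$ almost surely if $i$ does not contend for both items. Lemma~\ref{lem:typical}(b) and \eqref{eq:moments}--\eqref{eq:D} now give
\[
\E[\VW-T;\text{ single-collision}]\le\frac1n\sum_{j<k}\mean{\Psi_{jk}}+o(A/n).
\]
Insert this and~\eqref{eq:credit} into~\eqref{eq:split}. By Lemma~\ref{lem:pair}(ii), the pair $\{j,k\}$ contributes $\Lambda_{jk}/n$.\qed

\subsection{Proof of the Revenue Formula (Lemma~\ref{lem:lower})}

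Revenue and $V$ lie between $0$ and $m\Xi$. So we may ignore exceptional profiles and the event that $\tilde\theta$ is inaccurate.

In the optimal allocation, with all bidders or with one removed, every item goes to a bidder who is high on it. Suppose that this fails for item $j$. At least $m+1$ of the bidders present have entries above $\ell+3m$ for $j$, and one of them holds nothing. Moving $j$ to her gains at least $(3m-o(1))a_j$ in value. It loses at most $ma_j$ in bonuses, a contradiction.

Let $W$ be the sum over items of the highest value, and let $G=\Obj-W$. Define $W_{-i}$ and $G_{-i}$ in the same way without bidder $i$. Let $B$ be the total bonus in the chosen allocation. Revenue equals $\Obj-B+\sum_i(\Obj_{-i}-\Obj)$, and $V=W+\sum_i(W_{-i}-W)$. So
\begin{equation}\label{eq:revdiff}
\text{revenue}-V=G-B+\sum_i(G_{-i}-G).
\end{equation}
On a plain profile, each item goes to its top bidder in all $n+1$ problems. Every winner pays the second-highest value, and revenue equals $V$.

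Now let $(i,\{j,k\})$ be the only collision. Let $\tilde\Delta(y_j,y_k)$ be the expression $\Delta$ with $as$, $bt$ and $\theta$ replaced by $v_{ij}-g_j(y_j)$, $v_{ik}-g_k(y_k)$ and $\tilde\theta_{jk}$. Every other bidder is high on at most one item. So the only decision is which of $j,k$ to give to $i$, and $G=\tilde\Delta(M_j,M_k)$.

Removing $i$ makes $G$ zero. Removing her top opponent on $j$ replaces $M_j$ by $Y_j$, and likewise for $k$. These two opponents are different, since there is no second collision. Removing anyone else leaves $G$ unchanged. So~\eqref{eq:revdiff} equals
\[
\tilde\Delta(Y_j,M_k)+\tilde\Delta(M_j,Y_k)-2\tilde\Delta(M_j,M_k)-B .
\]
We compare this with its linear version,
\[
X_{ijk}=\Delta(z_{ij}-Y_j,\,s_k)+\Delta(s_j,\,z_{ik}-Y_k)-2\Delta(s_j,s_k)-\theta_{jk}\one[\Delta(s_j,s_k)>0].
\]
All terms in both expressions vanish unless $i$ contends for both items. By (T1), each of the first three terms changes by $o(A)D_{ijk}$. So does the last, except when $\theta_{jk}>0$ and $a_js_j^-+a_ks_k^-$ is within a factor $1+o(1)$ of $\theta_{jk}$. By~\eqref{eq:mass}, \eqref{eq:moments} and~\eqref{eq:shift}, that event has probability $o(n^{-2})$. The total expected error is therefore $o(A/n)$.

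Finally, \eqref{eq:moments} and~\eqref{eq:shift} give
\[
n^2\,\E X_{ijk}=(2+2-2)\mean\Delta-\theta_{jk}\mean{\one[\Delta>0]}+o(A)=\Lambda_{jk}+o(A).
\]
Sum over bidders and pairs, and apply Lemma~\ref{lem:typical}(b).\qed

\section{Bulow-Klemperer Theorems}\label{sec:bk}

\subsection{One Extra Bidder, for Any Number of Items}

\begin{theorem}\label{thm:one}
For every $m$ and $\Feas$, the auction of Figure~\ref{fig:pi} is prior-independent. It is DSIC and individually rational for every outcome of its coins. For all independent items with Gumbel-type tails, it earns $\OPTD_n-o(A/n)$ from $n$ bidders. Consequently, for all large $n$, it earns more than $\OPTD_n$ from $n+1$ bidders.
\end{theorem}

Let $w=\lceil e^L\rceil$. For the finitely many $n$ for which this is undefined or $n\le2w+m+2$, or $w\le 2$, the auction runs VCG. Write $v_j^{(q)}$ for the $q$th highest bid on item $j$, and $v_{-i,j}^{(q)}$ for the same without bidder $i$.

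\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\begin{enumerate}
\item Draw $\xi$ uniformly from $[0,1]$. For each item, compute $\hat a_j=(v_j^{(w)}-v_j^{(2w)})/\ln2$. Round it down to a number $\tilde a_j$ in $\{0\}\cup\{e^{(\xi+y)/\ln n}:y\in\mathbb Z\}$.
\item Call bidder $i$ \emph{sure} if no change in her report changes the vector $\tilde a$. Call her \emph{very sure} if no change in her report and one other bidder's report changes $\tilde a$.
\item Let $\bar a_{ij}$ be the largest value of $\tilde a_j$ over all reports of $i$. Another bidder is a \emph{rival} of $i$ if he bids at least $v_{-i,j}^{(m+1)}-m\bar a_{ij}$ on two different items $j$.
\item Treat each bidder $i$ by the first rule that applies.
\begin{enumerate}
\item If she is not very sure and has a rival, she gets nothing and pays nothing.
\item If she is sure, she gets her outcome in the pair-bonus auction on all the bids, with $\tilde\theta_{jk}=\theta(\tilde a_j,\tilde a_k)$.
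\item Otherwise she buys her favorite feasible set at the item prices $v^{(1)}_{-i,j}$, taking only items on which she strictly outbids the price.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{The prior-independent auction.}\label{fig:pi}
\end{figure}

\begin{proof}
\emph{Incentives.} Fix $\xi$. The rule that applies to a bidder depends only on the other bids. Under rule (b) the bonuses do not depend on her report. Each rule is therefore truthful and individually rational.

\emph{Feasibility.} Two bidders under the same rule never get the same item. Suppose that item $j$ goes to $i$ under (c) and to $i'$ under (b). Since $i$ is not sure, nobody is very sure. So neither bidder has a rival.

In the pair-bonus allocation, the holder of any item $k$ bids at least $v_k^{(m+1)}-m\tilde a_k$ on it. Otherwise we could improve the objective by moving $k$ to one of its top $m+1$ bidders who holds nothing. Hence $i'$ holds only $j$ in that allocation, or else he would be a rival of $i$. Bidder $i$ is the strict top bidder on $j$. So she holds nothing in that allocation, or else she would be a rival of $i'$. But then moving $j$ from $i'$ to $i$ improves the objective, a contradiction.

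\emph{Accuracy.} Note that $w$ grows faster than every power of $\ln n$. By Chernoff bounds, the entries of rank $w$ and $2w$ for each item are within $1/\ln n$ of $\ln(n/w)$ and $\ln(n/2w)$, with probability $1-n^{-\omega(1)}$. The gap between the entries of rank $q$ and $q+1$ is exponential with mean $1/q$. So with probability $1-n^{-\omega(1)}$, the gaps within two ranks of $w$ and $2w$ are $O(\ln^2n/w)$. Assume both events.

All these entries lie in the window, and changing two reports moves an order statistic by at most two ranks. By (T1), every value that $\hat a_j$ can take after two changes is $(1+o(1))a_j$. Moreover, these values are within a factor $1+O(\ln^2n/w)$ of each other. So $\tilde\theta_{jk}=(1+o(1))\theta(a_j,a_k)$. Except with probability $O(\ln^3n/w)$ over $\xi$, no grid point separates these values, and then every bidder is very sure.

\emph{Revenue.} By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, applying rule (b) to everyone would collect at least $\OPTD_n-o(A/n)$. We bound the loss from the other rules. Exceptional profiles cost $o(A/n)$.

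On a rich profile a rival is high on two items, so plain profiles have no rivals. On these profiles, rules (b) and (c) both sell each item to its top bidder at the second price. Nothing is lost.

Single-collision profiles have probability $O(\ln^4n/n)$, and on them $\Xi\le A(\ln n)^Ce^{L/4}$. Revenue is lost only if some bidder is not very sure. The expected loss is at most
\[
\frac An\cdot\frac{(\ln n)^{O(1)}e^{L/4}}{w}=o(A/n).
\]

With $n+1$ bidders the auction therefore earns $\OPTD_{n+1}-o(A/n)$. By Theorem~\ref{thm:main}(b), this is $\OPTD_n+(1-o(1))A/n$.
\end{proof}

\subsection{The Exact Competition Complexity of VCG}

Let $d_{\max}$ and $d_{\mathrm{avg}}$ be the maximum and average degree of the graph of compatible pairs. Both are $m-1$ for additive bidders and $0$ for unit-demand bidders. Let $c_n$ be the least $c\ge0$ with $\VCG_{n+c}\ge\OPTD_n$.

\begin{theorem}\label{thm:vcg}
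For all large $n$, $c_n\le1+\lfloor\kappa d_{\max}\rfloor$. If the items are identically distributed and $d_{\mathrm{avg}}>0$, then $c_n=\lceil\kappa d_{\mathrm{avg}}\rceil=1+\lfloor\kappa d_{\mathrm{avg}}\rfloor$ for all large $n$.
\end{theorem}

\begin{proof}
Let $S$ be the sum of $\Gamma(a_j,a_k)$ over compatible pairs. By Theorem~\ref{thm:main}, for each fixed $c$,
\[
n(\VCG_{n+c}-\OPTD_n)=cA-S+o(A).
\]
Since $(1-x)e^x\le2\kappa/x$ and $1/x$ is convex,
\[
\Gamma(a,b)\le2\kappa\theta\avg\frac1x\le\kappa\theta\Big(\frac1p+\frac1r\Big)=\kappa(a+b).
\]
So $S\le\kappa d_{\max}A$, which proves the first claim. For identical items, $S=\kappa d_{\mathrm{avg}}A$. The number $\kappa d_{\mathrm{avg}}$ is not an integer, because $e^\delta$ is transcendental by Lindemann's theorem. The second claim follows.
\end{proof}

\subsection{Extension: The Bayesian Benchmark}

\begin{theorem}\label{thm:bic}
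We have
\[
\OPTB_n\le\VCG_n+\frac1n\Big(\frac{e^2-5}4(m-1)A+\sum_{\{j,k\}\text{ incompatible}}\frac{a_ja_k}{a_j+a_k}\Big)+o(A/n).
\]
Hence $\VCG_{n+m-1}>\OPTB_n$ for all large $n$. For additive bidders, $1+\lfloor0.6(m-1)\rfloor$ extra bidders suffice.
\end{theorem}

\begin{proof}
We follow the proof of Lemma~\ref{lem:upper}, with weights that depend only on the bidder's own type. Let $u$ be her interim utility, and let $J$ now be the set of items on which she is high.

On $J=\{j,k\}$, put $H_{ij}=\min\{1,e^{z_{ij}-z_{ik}}\}$, and define $H_{ik}$ symmetrically. These weights are continuous and have $\rho=1$. The integration by parts in Lemma~\ref{lem:pair} leaves the boundary term $\int_\ell^\infty e^{-2z_{ij}}u\,dz_{ij}$ along $z_{ik}=\ell$, and its mirror image. Average over the other entries. Since $u$ is nondecreasing and nonnegative, the first boundary term is at least
\[
\E[e^{-z_{ij}}u;\,J=\{j\}]\ \ge\ \tfrac12\E[e^{-z_{ij}}\partial_ju;\,J=\{j\}].
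\]
So on $J=\{j\}$ we may take $H_{ij}=1+\frac{m-1}2e^{-z_{ij}}$. All other weights are zero. As before, $\OPTB_n\le\E\VW$ and~\eqref{eq:split} holds. The argument for~\eqref{eq:credit} now gives
\[
\E[\VW-T;\text{ plain}]\le-\frac{(m-1)A}{2n}+o(A/n).
\]

On a single-collision profile,~\eqref{eq:collision} holds for the colliding bidder. Put $\alpha_j=(1-e^{z_{ij}-z_{ik}})^+$ and $\sigma_j=\varphi_j(z_{ij})-\varphi_j(M_j)$, and define $\alpha_k,\sigma_k$ symmetrically. The right side of~\eqref{eq:collision} is at most
\[
\sum_{j'\in\{j,k\}}\Big[\big(\sigma_{j'}+\alpha_{j'}g_{j'}'(z_{ij'})\big)^+-\sigma_{j'}^+\Big]-\one[\{j,k\}\notin\Feas]\min\{\sigma_j^+,\sigma_k^+\}.
\]
The bracket for $j$ vanishes unless $z_{ik}>z_{ij}>M_j-2$, which has probability $O(n^{-2})$. On that event, by (T1), it equals $a_j[(s_j+\alpha_j)^+-s_j^+]+o(A)$. Given $z_{ij}$, the variable $\alpha_j$ has density $e^{-z_{ij}}$ on $(0,1)$. So the main term has expectation at most
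\[
a_j\,\E e^{-2M_j}\int_0^1\!\!\int_{\mathbb R}\big[(s+\alpha)^+-s^+\big]e^{-2s}ds\,d\alpha
\le\frac{2a_j}{n^2}\int_0^1\frac{e^{2\alpha}-1}4\,d\alpha=\frac{e^2-3}4\cdot\frac{a_j}{n^2}.
\]
The minimum equals $(1+o(1))\min\{a_js_j^+,a_ks_k^+\}$. By~\eqref{eq:shift}, its expectation is $a_ja_k/((a_j+a_k)n^2)+o(A/n^2)$. Summing with Lemma~\ref{lem:typical}(b),
\[
\OPTB_n\le V_n+\frac1n\Big(\frac{e^2-5}4(m-1)A-\sum_{\{j,k\}\text{ incompatible}}\frac{a_ja_k}{a_j+a_k}\Big)+o(A/n).
\]
Combining this with~\eqref{eq:vcg} gives the stated bound.

Since $a_ja_k/(a_j+a_k)\le(a_j+a_k)/4$, the expression in parentheses in the theorem is at most $\frac{e^2-4}4(m-1)A<0.85(m-1)A$. For additive bidders it is less than $0.6(m-1)A$. Theorem~\ref{thm:main}(b) completes the proof.
\end{proof}

\section{Discussion and Future Work}\label{sec:open}

In a large market with Gumbel-type tails, the best a dominant-strategy seller can do is essentially to discount pairs of items. Lotteries, reserve prices and special terms for larger bundles are together worth a vanishing fraction of one bidder. So is knowledge of the distribution. The discounts themselves are worth $\kappa(m-1)$ bidders when bidders are additive and items are i.i.d.

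The most immediate open question is the Bayesian count. For additive bidders and i.i.d.\ items, our results place it between $\lceil\kappa(m-1)\rceil$ and $1+\lfloor0.6(m-1)\rfloor$.

A second question is how large the market must be, and whether Theorem~\ref{thm:one} survives when $m$ grows with $n$.

A third is whether one extra bidder suffices for uniform or Pareto tails. For such tails the inverse hazard rate at the top competing bid does not concentrate, so we expect that the bonus must depend on the competing bids.

\end{document}
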